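\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Nop}{\mathbf{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{^{\boldsymbol{\cdot}}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The sharpened H\"older inequality for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hedenmalm, Stolyarov, Vasyunin, and Zatitskiy introduced two families of Pythagorean sharpenings of H\"older's inequality and found the best constants at endpoint exponents. We determine the best constants and all extremizers for every remaining exponent. The results hold in the Lebesgue spaces and in the Schatten classes.
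\end{abstract}

\section{Introduction}

\subsection{H\"older's inequality and the Pythagorean theorem}

For a unit vector $e$ in a Hilbert space, the deficit in the Cauchy--Schwarz inequality is the squared distance to a line:
\[
|\langle f,e\rangle|^2+\inf_\alpha\|f-\alpha e\|^2=\|f\|^2 .
\]
We study what remains of this identity for an exponent $\theta\in(1,\infty)$, $\theta\ne2$. Let $\mathcal E$ be a real or complex space $L^\theta(\mu)$ of dimension at least two, or the Schatten class $S^\theta$ over a complex Hilbert space of dimension at least two. The pairing $\langle f,g\rangle$ is $\int f\bar g\,d\mu$ or $\operatorname{tr}(fg^*)$. For the polar decomposition $e=u|e|$, put $\Nop_\theta(e)=u|e|^{\theta-1}$. Hedenmalm, Stolyarov, Vasyunin, and Zatitskiy~\cite{HSVZ} proposed the inequalities
\begin{align}
\bigg|\bigg\langle f,\frac{\Nop_\theta(e)}{\|e\|^{\theta-1}}\bigg\rangle\bigg|^r+c\,\inf_\alpha\|f-\alpha e\|^r&\le\|f\|^r,\label{C}\\
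\bigg|\bigg\langle \Nop_\theta(f),\frac{e}{\|e\|}\bigg\rangle\bigg|^{\frac r{\theta-1}}+d\,\inf_\alpha\|f-\alpha e\|^r&\le\|f\|^r,\label{D}
\end{align}
where $r>0$. We denote by $c^\star_{\theta,r}$ and $d^\star_{\theta,r}$ the largest constants for which they hold for all $e,f\in\mathcal E$ with $e\ne0$. Throughout, $m=\theta-1$, $\theta'=\theta/m$, and $q<2<p$ are dual exponents.

\subsection{Background on the constants}

The following values are found in~\cite{HSVZ} for atomless Lebesgue spaces. Both constants vanish when $r<\max(\theta,2)$. One has $d^\star_{q,r}=1$ for $r\ge2$ and $d^\star_{p,r}=1$ for $r\ge2(p-1)$. The two main theorems of~\cite{HSVZ} treat $r=\theta=p$:
\begin{equation}\label{s0}
c^\star_{p,p}=(p-1)d^\star_{p,p}=(p-1)\Big(\frac{s_0}{1+s_0}\Big)^{p-2},\qquad
(p-1)s_0^{p-2}+(p-2)s_0^{p-1}=1,\quad s_0>0.
\end{equation}
For other exponents, the Bellman functions of~\cite{HSVZ} lead to an extremal problem along an implicit curve, which is left unsolved there. The values of $c^\star_{q,2}$ and $c^\star_{q,p}$ are stated without proof, and the question of Schatten class analogs is raised.

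\subsection{The constants for all exponents}

Let $\varphi(t)=|t|^{m}\operatorname{sign}t$. For $x\ge0$ put
\[
\kappa(x)=\frac{\varphi(x+1)-\varphi(x-1)}2,\qquad T(x)=\frac{\varphi(x+1)+\varphi(x-1)}{\varphi(x+1)-\varphi(x-1)}.
\]
We always write $X=T(x)$ and $Y=T(y)$.

\begin{defn}
A pair $(x,y)$ of positive numbers is \emph{admissible} if
\[
m(Y-X)=y-x\qquad\text{and}\qquad(\theta-2)(y-x)>0.
\]
Let $\Gamma_c$ be the set of admissible pairs with $y<1$. For $\theta>2$, let $\Gamma_d$ be the set of those with $y>1$.
\end{defn}

For example, when $\theta=4$ admissibility means $x<y$ and $3xy=1$.

\begin{thm}\label{Cthm}
Let $r>\max(\theta,2)$. On $\Gamma_c$ put
\[
D=1-Y^2+(x-Y)(X-Y),\qquad a=\frac{|x-Y|}{(\kappa(x)D)^{1/\theta}},\qquad w=\frac{(x-Y)(X-Y)}{D}.
\]
The equation $a^r=w$ has exactly one solution $(x,y)\in\Gamma_c$, and at this solution
\[
c^\star_{\theta,r}=\Big(\frac{\kappa(x)}{\kappa(y)}\Big)^{r/\theta}(1-w)^{1-r/\theta}.
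\]
\end{thm}

\begin{thm}\label{Dthm}
Let $\theta=p$ and $p<r<2(p-1)$. On $\Gamma_d$ put
\[
a=\bigg(\frac{1-x^2}{(x+Y)\,[\kappa(x)(Y-X)]^{q-1}}\bigg)^{1/p},\qquad w=\frac{1-x^2}{Y^2-x^2}.
\]
The equation $a^r=w$ has exactly one solution $(x,y)\in\Gamma_d$, and at this solution
\[
d^\star_{p,r}=\Big(\frac{(y-x)^{p-1}}{\kappa(y)(Y-x)}\Big)^{r/p}(1-w)^{1-r/p}.
\]
\end{thm}

We call $v_+,v_-\in\mathcal E$ \emph{disjoint} if $v_+^*v_-=v_+v_-^*=0$. For functions this means disjoint supports.

\begin{thm}\label{Ext}
For all $\theta$ and $r$, the constants $c^\star_{\theta,r}$ and $d^\star_{\theta,r}$ are the same in all the spaces $\mathcal E$. Let $e,f$ be linearly independent, and let $r,x,y$ be as in Theorem~\textup{\ref{Cthm}}. Equality holds in~\eqref{C} with $c=c^\star_{\theta,r}$ if and only if, after multiplying $e$ and $f$ by nonzero scalars,
\[
e=v_++v_-,\qquad f=(x+1)v_++(x-1)v_-,\qquad \|v_\pm\|^\theta=\tfrac12(1\mp h),
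\]
with disjoint $v_\pm$ and $h=Y$. In the setting of Theorem~\textup{\ref{Dthm}}, the same description holds for~\eqref{D}, with $e$ and $f$ interchanged and $h=(1+xY)/(x+Y)$.
\end{thm}

We also obtain the two values announced in~\cite[Section~9.1]{HSVZ}. With the first of them, both constants are known for every $\theta$ and $r$.

\begin{cor}\label{Claims}
We have $c^\star_{q,2}=q-1$ and $c^\star_{q,p}=\frac{1+s_0^{p-1}}{1+s_0}=(p-1)s_0^{p-2}$.
\end{cor}

Duality gives the sharp upper Pythagorean inequality for Birkhoff--James orthogonal vectors.

\begin{cor}\label{BJ}
Let $1<s\le\min(\theta,2)$ and $s'=s/(s-1)$. The smallest $K$ such that $\|v+g\|^s\le\|v\|^s+K\|g\|^s$ for all $v,g\in\mathcal E$ with $\langle g,\Nop_\theta(v)\rangle=0$ is $(c^\star_{\theta',s'})^{1-s}$.
\end{cor}

\begin{rem}
(a) The closest earlier work is~\cite{HSVZ}. After the substitution $x\mapsto\frac{1-x}{1+x}$, the admissibility equation is the relation $\lambda(R_1)=\lambda(R_2)$ of its Section~3. Lemmas~\ref{Shape} and~\ref{Tangent} below, and the reduction to a curve in the commutative case, are in essence due to that paper. We include short proofs in our coordinates. The main new step is Proposition~\ref{Mono}, which solves the extremal problem on the curve. The passage to Schatten classes rests on Hein\"avaara's embedding theorem~\cite{Hein}.

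\noindent(b) The endpoint constants also occur in tangent inequalities for powers of the norm. The number $c^\star_{p,p}$ is the constant of Lim and Xu, see~\cite{Xu}. The bound $c^\star_{q,2}\ge q-1$ also follows from optimal $2$-uniform convexity~\cite{BCL}, whose tangent form is given in~\cite{XZ}. For stability of H\"older's inequality with other remainders, see~\cite{Aldaz,CFL,LL}.

\noindent(c) Inequalities like the one in Corollary~\ref{BJ} are derived from weak parallelogram laws in~\cite{CR}, and the best constants in those laws are found in~\cite{CMR}. The case $s=\theta<2$ corresponds to Pinelis's sharp von Bahr--Esseen inequality~\cite{Pin}.
\end{rem}

\subsection{The exponent function}

We will see that $\Gamma_c$ and $\Gamma_d$ are arcs on which $0<a,w<1$ and $a$ is strictly monotone. The equation $a^r=w$ reads $R=r$, where
\[
R=\frac{\log w}{\log a}.
\]

\begin{prop}\label{Mono}
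As $a$ decreases, the function $R$ increases strictly
\begin{enumerate}
\item[\rm1)] from $\max(\theta,2)$ to $\infty$ on $\Gamma_c$\textup;
\item[\rm2)] from $p$ to $2(p-1)$ on $\Gamma_d$.
\end{enumerate}
\end{prop}

The proof uses differential equations satisfied by admissible pairs. They make the derivative
\[
\varrho=\frac{d\log w}{d\log a}
\]
a rational function of $x,y,X,Y$, which we compare with $R$.

\paragraph{Organization of the paper.} Section~\ref{s2} contains the differential equations and a comparison lemma. In Section~\ref{s3} we deduce the three theorems from Proposition~\ref{Mono}, which is proved in Section~\ref{s4}. The corollaries are proved in Section~\ref{s5}.

\section{Basic properties of admissible pairs}\label{s2}

By definition, $\varphi(x\pm1)=\kappa(x)(X\pm1)$. Logarithmic differentiation of these two identities gives, for $x\neq1$,
\begin{equation}\label{Ric}
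(1-x^2)T'(x)=m(1-X^2),\qquad (1-x^2)\frac{\kappa'(x)}{\kappa(x)}=m(X-x).
\end{equation}
Moreover, $T(\tanh s)=\tanh ms$, $T(\coth s)=\coth ms$, and $T(1)=1$. So $T$ increases, and $T(x)-x$ has the sign of $(m-1)(1-x)$ for $x>0$. Put $L(x)=mT(x)-x$. Then $L(0)=0$, $L'(0)=m^2-1$, $L(1)=m-1$, and
\begin{equation}\label{Linf}
L(\coth s)=\frac{m^2-1}3\,s-\frac{m^4-1}{45}\,s^3+O(s^5),\qquad s\to0.
\end{equation}

\begin{lem}\label{Shape}
The function $L$ has the sign of $m-1$ on $(0,\infty)$. Its modulus is concave on $[0,1]$, has a nondegenerate maximum at a point $x_0\in(0,1)$, and decreases to zero on $[x_0,\infty)$.
\end{lem}

\begin{proof}
We have $L'(\tanh s)+1=m^2\cosh^2s/\cosh^2ms$. This function has nonzero derivative for $s>0$. It goes from $m^2$ to $0$ if $m>1$, and from $m^2$ to $\infty$ if $m<1$. Also, $L'(\coth s)=m^2\sinh^2s/\sinh^2ms-1$ has the sign of $1-m$. Now use~\eqref{Linf}.
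\end{proof}

The admissibility equation says $L(x)=L(y)$. Thus the admissible pairs form a curve parametrized by this common value, which we denote by $L$. As $|L|$ grows, the smaller of $x,y$ increases from $0$ to $x_0$ and the larger decreases from $\infty$ to $x_0$. The larger one equals $1$ when $L=m-1$. Away from this point, a dot denotes the derivative $2L\,d/dL$. Unless stated otherwise, monotonicity along the curve refers to growing $|L|$.

Introduce
\[
z=\frac{m^2-1-L^2}{2L},\qquad Z=\frac{z+L}m,\qquad \gamma=1-z^2.
\]
Then $z=Z=1$ when $L=m-1$, and
\begin{equation}\label{alg}
mX-x=mY-y=mZ-z=L,\qquad L(z+mZ)=m^2-1,\qquad m^2(1-Z^2)=\gamma .
\end{equation}
By~\eqref{Ric}, $(1-x^2)L'(x)=2L(z-x)$. Hence
\begin{equation}\label{ode}
\dot x=\frac{1-x^2}{z-x},\qquad \dot X=\frac{1-X^2}{Z-X}=\frac{\dot x+2L}m,\qquad \dot z=-2mZ,\qquad \dot Z=-\frac{2z}m,
\end{equation}
and $y,Y$ satisfy the same equations as $x,X$. The signs of $\dot x$ and $\dot y$ show that $z$ lies between $x$ and $y$ if $\max(x,y)<1$, and exceeds both if $\max(x,y)>1$. By~\eqref{alg}, the numbers $X,Y,Z$ are ordered as $x,y,z$ are. In particular, $z,Z>0$.

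Put
\[
A=z-x,\qquad B=y-z,\qquad\Delta=A-B,\qquad\chi=\frac{\Delta}{|y-x|},\qquad\Omega=\Delta+\dot x+m\dot Y.
\]
From $\dot x=\gamma/A+2z-A$ and $\dot y=-\gamma/B+2z+B$ we get $(\log|y-x|)\dt=1-\gamma/(AB)$ and
\begin{equation}\label{chi}
\dot\Delta=\Delta\Big(1+\frac\gamma{AB}\Big)-4(z+mZ),\qquad
\Omega=2(z+mZ)-\frac{\gamma\Delta}{AB},\qquad \dot\chi=-\frac{2\Omega}{|y-x|}.
\end{equation}

\begin{lem}\label{Omega}
If $\max(x,y)<1$, then $0<\chi<1$ and $\Omega>0$.
\end{lem}

\begin{proof}
Here $\gamma>0$ and $AB>0$, so $|\chi|<1$. By~\eqref{chi}, $\dot\Delta<0$ wherever $\Delta\le0$. Since $\Delta\to0$ as $(x,y)\to(x_0,x_0)$, we must have $\Delta>0$. Next,
\[
\Omega=2(z+mZ)-\frac{4\gamma}{|y-x|}\cdot\frac{\chi}{1-\chi^2}.
\]
The function $z+mZ$ has negative derivative and $\gamma/|y-x|$ increases. At a zero of $\Omega$ we have $\dot\chi=0$, and therefore $\dot\Omega<0$. So if $\Omega\le0$ somewhere, the positive function $\chi$ increases from that point on. But the maximum at $x_0$ is nondegenerate, so $x+y-2x_0$ and $z-x_0$ are $O((y-x)^2)$ near the end of the curve. Thus $\chi\to0$, a contradiction.
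\end{proof}

\begin{lem}\label{Tangent}
If $(x,y)$ is admissible, then $\kappa(x)<\kappa(y)$, and
\[
\Phi(t)=\frac{|x+t|^\theta}{\kappa(x)}-\frac{|y+t|^\theta}{\kappa(y)}-(xX-yY)-\theta(X-Y)t\ge0,\qquad t\in\mathbb R,
\]
with equality exactly at $t=\pm1$.
\end{lem}

\begin{proof}
The derivative $\kappa'(x)=\frac m2(|x+1|^{m-1}-|x-1|^{m-1})$ has the sign of $m-1$. Hence $\kappa(x)<\kappa(y)$ and $\Phi\to+\infty$ at $\pm\infty$. Admissibility and $\varphi(x\pm1)=\kappa(x)(X\pm1)$ give $\Phi(\pm1)=\Phi'(\pm1)=0$. Away from $-x$ and $-y$, the function $\Phi''$ has the sign of a nonzero quadratic polynomial. So the line splits into at most three intervals on which the continuous function $\Phi'$ is strictly monotone. By Rolle's theorem, $\Phi'$ has a third zero in $(-1,1)$. Consequently it has exactly three zeros and changes sign at each, with the pattern $-,+,-,+$.
\end{proof}

We use two published results. First, the real span of two elements of $\mathcal E$ is linearly isometric to a subspace of a real $L^\theta$-space. For $S^\theta$ this is the theorem of Hein\"avaara~\cite{Hein}. For complex $L^\theta(\mu)$ one takes a multiple of the map $g\mapsto\re(e^{it}g)$ into $L^\theta(d\mu\,dt)$, $0\le t\le2\pi$. Second, $v_+$ and $v_-$ are disjoint if and only if
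\[
\|v_++v_-\|^\theta+\|v_+-v_-\|^\theta=2\|v_+\|^\theta+2\|v_-\|^\theta .
\]
This is the equality case of the Clarkson--McCarthy inequality, see~\cite{McC,Yea}.

\begin{lem}\label{Comp}
Let $(x,y)$ be admissible, and let $\eps=\pm1$ be a random variable with mean $-h\in(-1,1)$. Suppose that $v,g\in\mathcal E$ satisfy $\|v\|=1$, $\|g\|=\|x+\eps\|_\theta$, and $\re\langle g,\Nop_\theta(v)\rangle=x-h$. Then
\[
\|g+(y-x)v\|\le\|y+\eps\|_\theta .
\]
In the case of equality, $v=v_++v_-$ and $g=(x+1)v_++(x-1)v_-$, where $v_\pm$ are disjoint and $\|v_\pm\|^\theta=(1\mp h)/2$.
\end{lem}

\begin{proof}
The number $\re\langle g,\Nop_\theta(v)\rangle$ is the derivative of $\|v+tg\|$ at $t=0$. By the two results just quoted, we may therefore assume that $v$ and $g$ are real functions. Rewrite Lemma~\ref{Tangent} as $|t|^\theta/\kappa(x)-|t+y-x|^\theta/\kappa(y)\ge\alpha_0+\alpha_1t$. By homogeneity,
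\[
\frac{|g|^\theta}{\kappa(x)}-\frac{|g+(y-x)v|^\theta}{\kappa(y)}\ge\alpha_0|v|^\theta+\alpha_1g\varphi(v),
\]
with equality exactly where $g=(x\pm1)v$. Where $v=0$, this follows from $\kappa(x)<\kappa(y)$. Integrate, and compare with the equality obtained for the pair $(1,x+\eps)$. In the case of equality, let $v_\pm$ be the restriction of $v$ to $\{g=(x\pm1)v\}$. The hypotheses give $\|v_+\|^\theta+\|v_-\|^\theta=1$ and $\|v_+\|^\theta-\|v_-\|^\theta=-h$.
\end{proof}

\section{The computation of $c^\star_{\theta,r}$ and $d^\star_{p,r}$}\label{s3}

After division by $\|f\|^r$, each of~\eqref{C} and~\eqref{D} takes the form
\[
a(e,f)^r+\mathrm{const}\cdot\delta(e,f)^r\le1,\qquad\delta(e,f)=\inf_\alpha\|f-\alpha e\|/\|f\|,
\]
which defines $a(e,f)\in[0,1]$ in each case. To every point of $\Gamma_c$ and $\Gamma_d$ we attach a \emph{model pair} $(e,f)$ of real functions on a two-point probability space, with $a(e,f)=a$. For real functions, complex values of $\alpha$ do not lower the infimum. Writing $\delta$ for the value of $\delta(e,f)$ at the model pair, we will check on both arcs that
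\begin{equation}\label{env}
(\log\delta)\dt=-\frac w{1-w}(\log a)\dt .
\end{equation}

\subsection{The arc $\Gamma_c$}

Let $\eps=\pm1$ have mean $-Y$, and take $e=1$, $f=x+\eps$. Then
\[
\E f=x-Y,\qquad\E\varphi(f)=\kappa(x)(X-Y),\qquad\|f\|^\theta=\kappa(x)\E(x+\eps)(X+\eps)=\kappa(x)D.
\]
Thus $a(e,f)=a$. The numbers $x-Y$, $X-Y$, and $z-y$ all have the sign of $1-m$, so $0<a,w<1$. Since $\E\varphi(y+\eps)=0$, the distance from $f$ to the constants is $\|y+\eps\|$. Hence
\begin{equation}\label{deltac}
\delta^\theta=\frac{\kappa(y)(1-Y^2)}{\kappa(x)D}=\frac{\kappa(y)}{\kappa(x)}(1-w).
\end{equation}
At the beginning of the arc ($y\to1$ if $m>1$, and $x\to\infty$ if $m<1$) we have $a,w\to1$. At the end $(x_0,x_0)$ we have $w\to0$, $\delta\to1$, and $a\to a_0$ for some $a_0\in(0,1)$. In particular, $R\to\infty$ there.

Put
\[
\ell=\frac L\theta,\qquad P=\dot x-x=\frac{1-zx}{z-x},\qquad G=(y-x)P+\ell\Delta .
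\]

\begin{lem}\label{Formulas}
At the points of $\Gamma_c$ with $x\ne1$ we have $G>m^2D/\theta$ and $\dot a<0$. Identity~\eqref{env} holds, and
\begin{equation}\label{rho}
\varrho=1+\frac{(Y-x)\big(P+(2m+1)\ell\big)}{G}=\theta+\frac{m^2(Z-z)D}{(z-x)G}.
\end{equation}
\end{lem}

\begin{proof}
We have $D=1-x^2+(x+X)(x-Y)=1-X^2+(x+X)(X-Y)$ and $m(x+X)=\theta(x+\ell)$. So
\begin{equation}\label{mD}
mD=m(z-x)\dot x+\theta(x+\ell)(x-Y)=(z-x)\dot X+\theta(x+\ell)(X-Y).
\end{equation}
Since $m(x-Y)=mx-y-\theta\ell$ and $2z\ell=m-1-\theta\ell^2$, the first equality gives
\begin{equation}\label{G}
\begin{split}
mD-(z-y)\dot x-(x+\ell)(x-Y)&=(y-x)\dot x+(m-1)(1-x^2)-(x+\ell)(mx-y-\theta\ell)\\
&=(y-x)(P-\ell)+2\ell(z-x)=G.
\end{split}
\end{equation}
Eliminating $(x+\ell)(x-Y)$ between~\eqref{mD} and~\eqref{G}, we get $\theta G=m^2D+\dot x\,[(y-z)+m(y-x)]$. The last product is positive, as $\dot x$, $y-z$, and $y-x$ have the same sign.

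Regard $a=|x-Y|/\|x+\eps\|_\theta$ as a function of the independent variables $x$ and $Y$. Then
\begin{equation}\label{part}
\partial_x\log a=\frac1{x-Y}-\frac{X-Y}D=\frac{1-Y^2}{(x-Y)D},\qquad\partial_Y\log a=\frac{x+X}{\theta D}-\frac1{x-Y}.
\end{equation}
With $\dot Y=m(1-Y^2)/(z-y)$ and~\eqref{G}, this yields
\begin{equation}\label{adot}
(\log a)\dt=-\frac{(1-Y^2)G}{(x-Y)(z-y)D}<0.
\end{equation}
By~\eqref{Ric}, $(\log\|y+\eps\|)\dt=-(y+\ell)/(z-y)$. Using $mD=m(1-Y^2)+(x-Y)(x-y)$, we find
\[
\Big(\log\frac a\delta\Big)\dt=\frac{\dot x-\dot Y}{x-Y}+\frac{y+\ell}{z-y}=-\frac{G}{(x-Y)(z-y)}=\frac{(\log a)\dt}{1-w},
\]
which is~\eqref{env}.

The function $w/a=|X-Y|/\|X+\eps\|_{\theta'}$ satisfies~\eqref{part} with $x$ and $X$ interchanged and $\theta'$ in place of $\theta$. By the second equality in~\eqref{mD},
\[
\Big(\log\frac wa\Big)\dt=\frac{(1-Y^2)\big[(z-y)\dot X+m(x+\ell)(X-Y)-mD\big]}{(X-Y)(z-y)D}
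=\frac{(1-Y^2)(m\dot X-x-\ell)}{(z-y)D}.
\]
Here $m\dot X-x-\ell=P+(2m+1)\ell$. Finally, $w/a^\theta=\kappa(x)|X-Y|/|x-Y|^m$, and~\eqref{Ric},~\eqref{ode} give
\[
\Big(\log\frac w{a^\theta}\Big)\dt=\frac{m(1-Y^2)}{(x-Y)(X-Y)}\Big[\frac{Y-y}{z-y}-\frac{X-x}{z-x}\Big]=\frac{m^2(1-Y^2)(z-Z)}{(x-Y)(z-x)(z-y)}.
\]
Dividing the last two displays by~\eqref{adot} proves~\eqref{rho}.
\end{proof}

\subsection{The arc $\Gamma_d$}

Now $\theta=p$, $0<L<m-1$, and $x<1<Y$. Let $\eps=\pm1$ have mean $-h$, where $h=(1+xY)/(x+Y)\in(x,1)$. Take $e=x+\eps$, $f=1$. We have
\[
\E(x+\eps)(Y+\eps)=0,\qquad h-x=\frac{1-x^2}{x+Y},\qquad Y-h=\frac{Y^2-1}{x+Y}.
\]
Hence $\|e\|^p=\kappa(x)(Y-X)(h-x)$, and $a(e,f)=(|\E e|/\|e\|)^{1/m}=a$. Since $\E\,e\varphi(y+\eps)=0$, the function $(y+\eps)/(y-x)$ has the least norm among all $f-\alpha e$. So
\begin{equation}\label{deltad}
\delta^p=\frac{\kappa(y)(Y^2-1)}{(x+Y)(y-x)^m}=\frac{\kappa(y)(Y-x)}{(y-x)^m}(1-w).
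\end{equation}
As $y\to1$, we have $a,w\to1$. As $y\to\infty$, we have $a\sim Y^{-1/m}$, $w\sim Y^{-2}$, and $\delta\to1$. Thus $R\to2m$ at this end, and we put $a_0=0$. Also $\E e^2=(h-x)(Y-x)$. Since $|e|$ is not constant, $w=(\E e)^2/\E e^2>a^{2m}$, that is,
\begin{equation}\label{R2m}
R<2m\quad\text{on }\Gamma_d.
\end{equation}

\begin{lem}
On $\Gamma_d$ we have $\dot a>0$, identity~\eqref{env} holds, and
\begin{equation}\label{rhod}
\varrho=p+p\,\frac{z-Z}{z+Z}\cdot\frac{Y+x}{Y-x}.
\end{equation}
\end{lem}

\begin{proof}
Let $S=m/((x+Y)(y-x))$. Differentiate the definition of $a$ and the first expression in~\eqref{deltad} by means of~\eqref{Ric}. At an admissible pair,
\begin{align*}
(1-x^2)\partial_x\log a^p&=-x-X-\frac{1-x^2}{x+Y}+\frac{1-X^2}{Y-X}=-S(Y^2-1)(x+X),\\
(1-y^2)\partial_y\log a^p&=m(Y^2-1)\Big(\frac1{x+Y}+\frac1{y-x}\Big)=S(Y^2-1)(y+Y),\\
(1-x^2)\partial_x\log\delta^p&=(1-x^2)\Big(\frac1{Y-X}-\frac1{x+Y}\Big)=S(1-x^2)(x+X),\\
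(1-y^2)\partial_y\log\delta^p&=-m\Big(y+Y+\frac{1-Y^2}{x+Y}+\frac{1-y^2}{y-x}\Big)=-S(1-x^2)(y+Y).
\end{align*}
This proves~\eqref{env}, because $w/(1-w)=(1-x^2)/(Y^2-1)$. Moreover,
\begin{align*}
p(\log a)\dt&=S(Y^2-1)\Big(\frac{y+Y}{z-y}-\frac{x+X}{z-x}\Big)=\frac{m(1-w)(Y-x)(z+Z)}{(z-x)(z-y)}>0,\\
(\log w)\dt&=2(1-w)\Big(\frac{mY}{z-y}-\frac x{z-x}\Big)=\frac{2m(1-w)(zY-Zx)}{(z-x)(z-y)}.
\end{align*}
Their quotient gives~\eqref{rhod}.
\end{proof}

\subsection{Proof of Theorems~\ref{Cthm}, \ref{Dthm}, and~\ref{Ext}}

We treat both arcs at once. On each, $a$ is a parameter with range $(a_0,1)$. Fix $r>0$ and let $Q=(1-a^r)/\delta^r$ along the arc.

Let $e,f\in\mathcal E$ be linearly independent, so that $a(e,f)<1$ by strict convexity. Put $Q(e,f)=(1-a(e,f)^r)/\delta(e,f)^r$. If $a(e,f)\le a_0$, then
\[
Q(e,f)\ge1-a_0^r=\lim_{a\to a_0}Q .
\]
Otherwise, choose the point of the arc where $a=a(e,f)$. After multiplying $e$ and $f$ by scalars, we may apply Lemma~\ref{Comp} with $(v,g)=(e,f)$ on $\Gamma_c$, and with $(v,g)=(f,e)$ on $\Gamma_d$. It gives $\delta(e,f)\le\delta$, so $Q(e,f)\ge Q$. Conversely, every model pair has an isometric copy in the span of two disjoint elements of $\mathcal E$. Thus the best constant equals $\inf Q$, whatever the space $\mathcal E$.

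By~\eqref{env},
\begin{equation}\label{dQ}
\frac{d\log Q}{d\log a}=r\Big(\frac{a^R}{1-a^R}-\frac{a^r}{1-a^r}\Big),
\end{equation}
except possibly at the point $x=1$, where all our functions are continuous. For $r$ in the ranges of Theorems~\ref{Cthm} and~\ref{Dthm}, Proposition~\ref{Mono} provides exactly one point with $R=r$. By~\eqref{dQ}, $Q$ increases strictly on moving away from that point in either direction. Its value there is $(1-w)/\delta^r$, and~\eqref{deltac},~\eqref{deltad} give the stated formulas. An extremal pair must correspond to this point and give equality in Lemma~\ref{Comp}. So it has the form stated in Theorem~\ref{Ext}. Any pair of that form is an isometric copy of the model pair, hence extremal.

It remains to see that $d^\star_{q,r}$ does not depend on $\mathcal E$. For $r<2$ it vanishes, as one sees from $e=(1,1)$, $f=(1+t,1-t)$, $t\to0$, in two-dimensional $\ell^q$. For $r\ge2$, rotate $e$ so that $\langle\Nop_q(f),e\rangle$ is real, and embed the real span of $e,f$ into a real $L^q$-space, which we may take atomless. Then~\cite[Theorem~1.8]{HSVZ} gives~\eqref{D} with $d=1$. Disjoint $e,f$ show that this is sharp. \qed

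\section{Proof of Proposition~\ref{Mono}}\label{s4}

The limits of $R$ as $a\to a_0$ were found above. Since $dR/d\log a=(\varrho-R)/\log a$, it suffices to prove that $\varrho>R$ away from $x=1$, and to find the limit of $R$ as $a\to1$.

Both $\log a$ and $\log w$ vanish at the end $a=1$. So $R$ is the average of $\varrho$, with respect to $d\log a$, between that end and the current point. If $\varrho$ has a limit at that end, $R$ has the same limit. Moreover, $\varrho>R$ for as long as $\varrho$ increases strictly on moving away from that end.

\subsection{First assertion for $\theta>2$}

Here $x<z<y<1$ and $z<Z<Y<1$. By~\eqref{rho}, $\varrho\to\theta$ as $y\to1$. We show that $\varrho$ increases strictly. Put
\[
k=m(1-Y),\qquad M=1-x+k,\qquad\zeta=z+\ell\chi,\qquad F=\gamma+\zeta A .
\]
Then $(z-x)G=(y-x)F$. Since $D=(1-x)(Y-X)+(1-Y)(1+X)$, formula~\eqref{rho} becomes
\[
\varrho-\theta=m\cdot\frac{(Z-z)M}{F}\cdot\Big[1+\frac kM\Big(\frac{1+X}{y-x}-1\Big)\Big].
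\]
The bracket is positive and increasing, because $x,X$ increase and $y,Y$ decrease. The middle factor increases strictly by the three relations
\begin{equation}\label{three}
\big(\log(Z-z)\big)\dt=\frac{2m(1+zZ)}\gamma,\qquad
\frac{\dot F}F<\frac{2mzZ}\gamma-\frac zA,\qquad
-\frac{\dot M}M<\frac zA+\frac{2m}\gamma,
\end{equation}
which we now prove. The first follows from~\eqref{ode} and the identity $m^2(Z-z)(1+zZ)=\gamma(m^2Z-z)$, a consequence of~\eqref{alg}.

For the second, Lemma~\ref{Omega} and $\ell<mZ$ give $\zeta>z$ and $\dot\zeta=-2mZ+2\ell\chi+\ell\dot\chi<0$. So
\[
\dot F=4mzZ+\dot\zeta A-\zeta(2mZ+\dot x)<2mzZ-\zeta\dot x .
\]
It remains to note that $F>\gamma$ and $\zeta\dot x>\zeta P=\zeta(\gamma+zA)/A\ge zF/A$.

For the third, we use $0<B<A$ to write
\[
-A\dot M=1-x^2-\frac AB\,km(1+Y)\le(1+x)M-k\big(1+x+m(1+Y)\big).
\]
Let $n=m(1-Z)=k+B$. By~\eqref{alg}, $1/n=m(1+Z)/\gamma$. Since $M-\Delta=1-z+n$,
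\[
\frac{M-\Delta}n=1+\frac{m(1+Z)}{1+z}\le1+x+m(1+Y).
\]
Using $k\le M$ and $k-\Delta=n-A$, we conclude that
\[
-\frac{A\dot M}M\le1+x-\frac{k(M-\Delta)}{nM}\le1+x-\frac{k-\Delta}n=x+\frac An<z+\frac{2mA}\gamma .
\]
This proves~\eqref{three}.

\subsection{First assertion for $\theta<2$: the part $x>1$}

On the whole of $\Gamma_c$ we now have $L<0$, $\dot x<0$, $P<0$, and $Y<y<x$. Put $\beta=\ell/P>0$ and
\[
\tau=\dot Y-Y=\frac{1-YZ}{Z-Y}.
\]
Then $G=(x-y)|P|(1-\beta\chi)$, so $1-\beta\chi>0$. By~\eqref{rho} and~\eqref{alg},
\begin{equation}\label{rhoq}
\varrho-1=\frac{x-Y}{x-y}\cdot\frac{1+(2m+1)\beta}{1-\beta\chi},\qquad
m(X-x)=|L|\Big(x\,\frac{z+mZ}\theta-1\Big).
\end{equation}

Suppose that $x>1$. Then $1<x<z<Z$ and $\chi>0$. As $x\to\infty$, formula~\eqref{Linf} gives $z\sim3x/2$ and $P\sim-3x$. So $\beta\to0$, $\chi\to2$, and $\varrho\to2$. We show that $\varrho$ increases strictly.

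First, differentiation of $P=(1-zx)/(z-x)$ gives $\dot P=\dot xJ/A$, where $J=P+z+2L$. The function $J$ is negative for large $x$, and $\dot J=-2mZ+4L<0$ at any of its zeros. So $J<0$ throughout. Hence $|P|$ decreases and $\dot\beta>2\beta$. It is now enough to show that $H/(1-\beta\chi)$ increases, where $H=(x-Y)/(x-y)$. This means
\begin{equation}\label{goal}
(1-\beta\chi)(\log H)\dt+(\beta\chi)\dt\ge0 .
\end{equation}

On $[0,1]$ the function $T$ is convex and $|L|$ is concave, and both vanish at $0$. So $Y/|L|$ increases, that is, $\dot Y\ge2Y$. With $\sigma=(1-xY)/(x-Y)$, it follows that $Y\le\tau\le\sigma\le1$.

We estimate the three quantities in~\eqref{goal}. By~\eqref{chi},
\[
(x-y)(\beta\chi)\dt\ge2\beta(\Delta-\Omega)=2\beta(|\dot x|-m\dot Y).
\]
By Lemma~\ref{Formulas} and $X<Z$,
\[
1-\beta\chi\ge\frac{m}{\theta|P|}\Big(x-Y+\frac{1-Y^2}{X-Y}\Big)\ge\frac{m(1+\tau)}{\theta|P|}.
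\]
The contribution of $\dot x$ to $(\log H)\dt$ is positive. Dropping it, and using $\dot y=m\dot Y+2|L|$ and~\eqref{rhoq}, we get
\begin{align*}
(x-y)(\log H)\dt&\ge\dot y-\dot Y\,\frac{x-y}{x-Y}=2|L|-\dot Y\,\frac{m(X-x)}{x-Y}\\
&\ge|L|\Big(2-\frac{(1-Y^2)(xZ-1)}{(Z-Y)(x-Y)}\Big)=|L|(1+\sigma\tau).
\end{align*}
Thus the left-hand side of~\eqref{goal}, multiplied by $(x-y)/\beta$, is at least
\[
m(1+\tau)(1+\sigma\tau)-2m\dot Y+2|\dot x|\ge2\big(|\dot x|-m\tau(1-\sigma)\big).
\]
Here we used $(1+\tau)(1+\sigma\tau)=(1+\tau)^2-\tau(1+\tau)(1-\sigma)$ and $(1+\tau)^2\ge4\tau\ge2\dot Y$. Finally,
\[
\tau(1-\sigma)\le\frac{1-Y}{Z-Y}\cdot\frac{(x-1)(1+Y)}{x-Y}\le\frac{x^2-1}{Z-Y}\le\frac{x^2-1}{m(Z-X)}=|\dot x| .
\]
This proves~\eqref{goal}.

\subsection{First assertion for $\theta<2$: the part $x<1$}

On this part we compare $\varrho$ with $R$ directly. We have $y<z<x<1$ and $Y<Z<X<x$. Put
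\[
u=\frac{1-x}{1+x},\qquad U=u^m=\frac{1-X}{1+X},\qquad V=\frac{1-Y}{1+Y},\qquad\pi=\frac{1-Y}2,\qquad\eta=\frac{x-X}{X-Y}.
\]
Then $u<U<V$. The function $(x+\eps)/(1+x)$ takes the values $1$ and $-u$ with probabilities $\pi$ and $\pi/V=1-\pi$. So, with $b=w/a=a^{R-1}$,
\[
a=\pi^{m/\theta}\,\frac{1-u/V}{(1+uU/V)^{1/\theta}},\qquad b=\pi^{1/\theta}\,\frac{1-U/V}{(1+uU/V)^{m/\theta}}.
\]
As $m<1$, these formulas imply
\[
\log\frac1a\ge\frac m\theta\log\frac1\pi+\frac uV,\qquad
\log\frac a{b^m}\le m\log\frac{V-u}{V-U}\le m\,\frac{U-u}{V-U}=m(1-\pi)(1+u)\eta .
\]
Note that $\frac{u}{m(1-\pi)V}\ge\frac u\pi=u+\frac uV$. Therefore
\[
m(R-1)-1=\frac{\log(a/b^m)}{\log(1/a)}\le\frac{(1+u)\eta}{C+u+u/V},\qquad C=\frac{\log(1/\pi)}{\theta(1-\pi)}.
\]
On the other hand, $\chi>0$ by Lemma~\ref{Omega}, and~\eqref{rhoq} gives
\[
m(\varrho-1)-1>(1+\eta)\big(1+(2m+1)\beta\big)-1=(1+\psi)\eta,\qquad\psi=(2m+1)\beta\,\frac{x-Y}{x-X}>0.
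\]
So it suffices to prove
\begin{equation}\label{suff}
(1+\psi)C+\frac uV\ge1 .
\end{equation}

Convexity of $T$ gives $Y\ge my$. Hence $1-m<|L|=y-mY\le(1-m^2)Y/m$, so $Y>m/\theta$ and $\pi<1/(2\theta)$. Since $\log(1/\pi)/(1-\pi)$ decreases in $\pi$,
\[
C>\frac{\log2\theta}{\theta-1/2}.
\]
The right-hand side decreases in $\theta$. It exceeds $1$ at $\theta=7/4$ and exceeds $10/11$ at $\theta=2$. Thus~\eqref{suff} can fail only if
\[
m>\frac34,\qquad\psi<\frac1{10},\qquad\frac uV<\frac1{11}.
\]
Assume these three inequalities. By~\eqref{rhoq}, $m(x-X)<|L|(1-xY)$, so
\[
\psi>\frac{m(2m+1)}{\theta|P|}\cdot\frac{x-Y}{1-xY}>\frac1{|P|}\cdot\frac{V-u}{V+u}>\frac5{6|P|}.
\]
Hence $|P|>8$. The inequality $\Omega>0$ of Lemma~\ref{Omega} reads $|P|<z+mZ+m\tau$, so $\tau>6$. Also $Z>Y>3/7$, whence $\frac{1+z}{m(1+Z)}<2$. By~\eqref{alg} and the definitions of $P$ and $\tau$,
\[
\frac Vu=\frac{(1+x)(1-z)}{(1-x)(1+z)}\cdot\frac{(1+z)(1-Z)}{(1-z)(1+Z)}\cdot\frac{(1+Z)(1-Y)}{(1-Z)(1+Y)}
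=\frac{|P|+1}{|P|-1}\Big(\frac{1+z}{m(1+Z)}\Big)^2\frac{\tau+1}{\tau-1}.
\]
This is less than $\frac97\cdot4\cdot\frac75<11$, a contradiction. So~\eqref{suff} holds, and the first assertion is proved.

\subsection{Second assertion}

By~\eqref{rhod}, $\varrho\to p$ as $L\to m-1$. Put
\[
t=\frac L{m^2-1}<\frac1{m+1},\qquad\nu=(m^2+1)t^2,\qquad\omega=\frac xY,\qquad\omega_*=\frac{2mt^2}{1-\nu}.
\]
Then $\nu,\omega,\omega_*\in(0,1)$. Since $2mt(z\mp Z)=(m\mp1)\big(1-(m\pm1)^2t^2\big)$, formula~\eqref{rhod} becomes
\begin{equation}\label{om}
\varrho=p+(p-2)\,\frac{1+\omega}{1-\omega}\cdot\frac{1-\omega_*}{1+\omega_*}.
\end{equation}

Concavity of $L$ on $[0,1]$ gives $t\le x$. As $z>1$,
\[
\frac{\dot x}x=\frac{1+x}x\cdot\frac{1-x}{z-x}\le\frac{1-t^2}{t(z-t)}=\frac{2(1-t^2)}{1-\nu}.
\]
Next, we claim that $-\dot Y/Y<2$. This says that $I=(Z-Y)(2Y+\dot Y)=2YZ-3Y^2+1$ is positive. The function $I$ has the sign of $(LY)\dt$. For $y=\coth s$, formula~\eqref{Linf} gives the convergent expansion
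\[
LY=\frac{m^2-1}{3m}\Big(1+\frac{4m^2-1}{15}s^2+\cdots\Big).
\]
So $I>0$ for small $L$. At a zero of $I$ we have $\dot Y=-2Y$ and
\[
\dot I=4Y\Big(3Y-Z-\frac zm\Big)=4\Big(1+\frac{YL}m\Big)>0 .
\]
Therefore $I$ stays positive, as claimed. The two estimates give
\[
\frac{\dot\omega}\omega<\frac4{1-\nu}=\frac{\dot\omega_*}{\omega_*}.
\]

If $\varrho\le2m=2p-2$, then $\omega\le\omega_*$ by~\eqref{om}. Hence $\dot\omega/(1-\omega^2)<\dot\omega_*/(1-\omega_*^2)$, that is, $\dot\varrho<0$. Thus, as $L$ decreases from $m-1$, the function $\varrho$ increases strictly while $\varrho\le2m$, and it cannot return below $2m$ afterwards. In the first stage $\varrho>R$ by averaging. In the second, $\varrho>R$ by~\eqref{R2m}. This completes the proof of Proposition~\ref{Mono}. \qed

\section{Proof of Corollaries~\ref{Claims} and~\ref{BJ}}\label{s5}

\begin{proof}[Proof of Corollary~\textup{\ref{Claims}}]
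Let $\theta=q$. For $r=2$ we have $R>r$ on all of $\Gamma_c$. By~\eqref{dQ}, $\inf Q$ is the limit of $Q$ as $x\to\infty$ and $y\to0$. Taylor's formula gives
\[
Q=\frac{\|x+\eps\|^2-(x-Y)^2}{\|y+\eps\|^2}=\frac{m(1-Y^2)+O(1/x)}{\|y+\eps\|^2}\to m=q-1 .
\]

Now take the point of $\Gamma_c$ with $x=1$. There $D=2(1-Y)$, $w=(1-Y)/2$, and $a=w^{1/p}$. So this point corresponds to $r=p$. Write $Y=\frac{1-s}{1+s}$, so that $y=\frac{1-s^{p-1}}{1+s^{p-1}}$. Admissibility becomes $1+s^{p-1}=(p-1)s^{p-2}(1+s)$, which means $s=s_0$ by~\eqref{s0}. It remains to substitute
\[
\frac{\kappa(1)}{\kappa(y)}=\frac{(1+s_0^{p-1})^{q-1}}{1+s_0},\qquad1-w=\frac1{1+s_0},\qquad\frac r\theta=p-1
\]
into Theorem~\ref{Cthm}.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{BJ}}]
The case $v=0$ only requires $K\ge1$, which holds for the asserted value. Fix a unit vector $v\in\mathcal E$. Then $e=\Nop_\theta(v)$ is an arbitrary unit vector of the dual space, and $v=\Nop_{\theta'}(e)$. Every element of $\mathcal E$ is uniquely written as $\alpha v+g$ with $\langle g,e\rangle=0$. By the Hahn--Banach theorem, the norm $(|\alpha|^s+K\|g\|^s)^{1/s}$ on $\mathcal E$ has the dual norm
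\[
\Big(|\langle f,\Nop_{\theta'}(e)\rangle|^{s'}+K^{1-s'}\inf_\alpha\|f-\alpha e\|^{s'}\Big)^{1/s'}.
\]
The first norm dominates the norm of $\mathcal E$ if and only if the second is at most $\|f\|$ for all $f$. This holds for all $v$ exactly when $K^{1-s'}\le c^\star_{\theta',s'}$.
\end{proof}

\end{document}
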